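\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{float}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\floatstyle{boxed}\newfloat{Algorithm}{ht}{alg}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zi}{\mathbb{Z}[\sqrt{-1}]}
\newcommand{\caA}{\mathcal{A}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\up}{\operatorname{up}}
\DeclareMathOperator{\poly}{poly}

\title{Shrunk subspaces via Sinkhorn iteration and lattice reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
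Franks, Soma, and Goemans proved that a Sinkhorn-style algorithm finds the smallest shrunk subspace of a complex matrix space in deterministic polynomial time. Their proof combines a generalized scaling problem, capacity bounds from invariant theory, Wong sequences, and a stability theorem for approximate shrunk subspaces.

We give a short proof of this result, with a simpler algorithm and a smaller running time. The algorithm runs a regularized operator Sinkhorn iteration for a fixed number of steps. It then computes a reduced basis of the integer lattice with respect to the final scaling matrix. An initial segment of this basis spans the smallest shrunk subspace exactly. The analysis consists of an upper bound and a lower bound on one potential function. Beyond linear algebra, it uses only the Lenstra--Lenstra--Lov\'asz algorithm.
\end{abstract}

\section{Introduction}

Let $\caA$ be the matrix space spanned by $A_1,\dots,A_p\in\C^{m\times n}$. For a subspace $R\subseteq\C^n$, write $\caA(R)=A_1R+\dots+A_pR$. The \emph{noncommutative rank} of $\caA$ is the minimum over all $R$ of
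\[
\kappa(R):=n-\dim R+\dim\caA(R);
\]
see \cite{FR04}. The minimizers are the subspaces that $\caA$ shrinks the most. They certify an upper bound on the rank in the way that a Hall blocker certifies an upper bound on the size of a bipartite matching. One of them, the \emph{smallest shrunk subspace} $R^*$, is contained in all the others.

The noncommutative rank can be computed in deterministic polynomial time by operator scaling \cite{Gur04,GGOW20}, by an algebraic method \cite{IQS18}, or by convex optimization on a CAT(0) space \cite{HH21}. The scaling algorithm is the easiest to state, but it returns no subspace. Franks, Soma, and Goemans \cite{FSG23} closed this gap. Their main theorem \cite[Theorem~3.15]{FSG23} concerns Gaussian integer matrices with entries of absolute value at most $M$. It says that a Sinkhorn-style algorithm finds the pair $(\caA(R^*)^\perp,R^*)$ in
\begin{equation}\label{eq:fsg}
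O\bigl(n^7(m+n)^3(m+n+p)\,((m+n)\log(m+n)+n^3\log(Mnp))\bigr)
\end{equation}
arithmetic operations, on numbers of polynomial bit complexity.

Their algorithm determines the rank and $\dim R^*$ by binary search, reads an approximation of $R^*$ from the eigenvectors of a scaling, and rounds it by continued fractions. Each stage needs its own theory. The search uses majorization scaling and lower bounds on a capacity. The rounding uses a bound on the bit complexity of $R^*$, obtained from Wong sequences and the degree bounds of \cite{DM17}. It also uses a stability theorem, which shows that the approximate subspace is close to $R^*$.

\subsection{Our contribution}

We prove the same guarantee for a shorter Sinkhorn-style algorithm (Algorithm~\ref{alg:main}), with the bound \eqref{eq:fsg} improved to
\begin{equation}\label{eq:ours}
O\bigl(n^4(m+n)^2(m+pn)\,(n+\log(Mmp))\bigr);
\end{equation}
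see Theorem~\ref{thm:main}. For $m=n$ this is $O(pn^7(n+\log(Mp)))$, whereas \eqref{eq:fsg} is $O(n^{13}(n+p)\log(Mnp))$. None of the ingredients listed above is needed. All computations are rational.

The proof has two steps. We give each subspace an integer cost whose unique minimizer is $R^*$, and we let $c^*$ be the minimum cost. The algorithm performs alternating minimization of a potential $f$ while slowly increasing a scalar $t$.
\begin{enumerate}
\item The potential grows at a rate of less than $c^*+1$ per unit of $\log t$ (Theorem~\ref{thm:sinkhorn}). The reason is that each Sinkhorn update is at least as good as an update that knows $R^*$.
\item Take a reduced lattice basis for the final scaling matrix, and let $c$ be the least cost of a subspace spanned by an initial segment of it. Then $f\ge c\log t-2n^3$ (Theorem~\ref{thm:round}). The reason is that linearly independent integer vectors have Gram determinant at least one.
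\end{enumerate}
For large $t$ these bounds force $c<c^*+1$, so one of the initial segments spans $R^*$.

The main new idea is to use a reduced lattice basis in place of the eigenbasis. The second inequality then does the work of the capacity lower bound, the bit complexity bound, and the stability theorem together. Lattice reduction is called once, on a single positive definite matrix, and has no access to the $A_i$.

\subsection{Related work}

The closest work is \cite{FSG23}, and we keep several of its ideas. Our potential is a smoothed version of theirs, with $t$ in the role of their variable $e^z$. From them we also take the perturbation of the weights by about $1/n$, which singles out $R^*$, and the view of the logarithm of a scaling as a fractional cover. We do not address their results on majorization scaling and Brascamp--Lieb polytopes.

Hayashi, Hirai, and Sakabe \cite{HHS24} find Hall blockers from the Sinkhorn iteration for nonnegative matrices. Hirai and Sakabe \cite{HS24} obtain a shrunk subspace from the limit of gradient descent, together with the rounding procedure of \cite{FSG23}. Do\u{g}an, Sakabe, and Walter \cite{DSW26} compute the value of the noncommutative rank by a form of mirror descent.

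Several of our tools are familiar from other settings. With equal weights and fixed $t$, our updates correspond to the fixed point equation that Hoffmann, Mai, and Speicher \cite{HMS23} use to compute the noncommutative rank through free probability. Changing a parameter between Sinkhorn steps is known in optimal transport as annealing \cite{Chi24}. Rounding a fractional cover at a random threshold is a textbook proof of K\H{o}nig's theorem. Finally, it is classical that the kernel of one integer matrix $A$ can be found by reducing the form $\|v\|^2+t\|Av\|^2$ for large $t$; see \cite[Section~14]{Len08}. In our algorithm, the Sinkhorn iteration produces a form that plays this role for a whole matrix space.

\paragraph{Organization of the paper.}
Section~\ref{sec:pre} collects definitions and standard facts. Section~\ref{sec:alg} explains the idea for bipartite graphs and then states the algorithm and its guarantees. Section~\ref{sec:sinkhorn} proves the upper bound on the potential. Section~\ref{sec:round} proves the lower bound and the main theorem.

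\section{Definitions and preliminaries}\label{sec:pre}

\paragraph{Notation.}
We assume that $A_1,\dots,A_p\in\Zi^{m\times n}$ have entries of absolute value at most $M$, where $M\ge1$ is an integer. We put $\sigma:=pmnM^2$. The conjugate transpose of $A$ is $A^\dagger$, the Loewner order is $\preceq$, and $\log$ is the natural logarithm. An arithmetic operation is an addition, subtraction, multiplication, division, or comparison of rational numbers, or the rounding of a rational number to an integer.

\subsection{Matrix spaces and shrunk subspaces}

We have $\caA(R+R')=\caA(R)+\caA(R')$ and $\caA(R\cap R')\subseteq\caA(R)\cap\caA(R')$. It follows that
\[
\kappa(R+R')+\kappa(R\cap R')\le\kappa(R)+\kappa(R').
\]
Hence the minimizers of $\kappa$ are closed under intersection, and a minimizer $R^*$ of least dimension is contained in every minimizer. Following \cite{FSG23}, we call $(\caA(R^*)^\perp,R^*)$ the \emph{dominant independent set}.

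\begin{definition}[Cost]
The \emph{cost} of a subspace $R\subseteq\C^n$ is the integer
\[
c(R):=n\,(n-\dim R)+(n+1)\dim\caA(R).
\]
We write $c^*:=c(R^*)$.
\end{definition}

\begin{lemma}\label{lem:cost}
Every subspace $R\ne R^*$ has $c(R)\ge c^*+1$. Moreover, $c^*\le n^2$.
\end{lemma}
\begin{proof}
Since $c(R)=(n+1)\kappa(R)+\dim R-n$, we have
\[
c(R)-c^*=(n+1)(\kappa(R)-\kappa(R^*))+\dim R-\dim R^*.
\]
If $\kappa(R)>\kappa(R^*)$, this is at least $(n+1)-n=1$. Otherwise $R$ strictly contains $R^*$, and it is again at least $1$. In particular $c^*\le c(\{0\})=n^2$.
\end{proof}

\subsection{Operator scaling}

The completely positive map of $A_1,\dots,A_p$ and its adjoint are
\[
\Phi(X)=\sum_{i=1}^pA_iXA_i^\dagger,\qquad \Phi^*(Y)=\sum_{i=1}^pA_i^\dagger YA_i .
\]
Both preserve the Loewner order. They satisfy $\tr(\Phi(X)Y)=\tr(X\Phi^*(Y))$ and $\tr\Phi(I)=\tr\Phi^*(I)\le\sigma$. The operator Sinkhorn iteration \cite{Gur04} alternates the updates $Y\gets\Phi(X^{-1})$ and $X\gets\Phi^*(Y^{-1})$. We will add the identity to both. This corresponds to replacing $\log\det$ in the usual potential by
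\[
\psi(Z):=\log\det Z+\tr(Z^{-1}-I),\qquad Z\succ0 .
\]
Because inversion reverses the Loewner order,
\begin{equation}\label{eq:mono}
\psi(Z')-\psi(Z)\le\log\det Z'-\log\det Z\qquad\text{whenever }0\prec Z\preceq Z'.
\end{equation}

\begin{lemma}\label{lem:psi}
Let $C\succeq0$. The minimum of $\tr(CZ^{-1})+\psi(Z)$ over $Z\succ0$ is $\log\det(I+C)$, and it is attained at $Z=I+C$.
\end{lemma}
\begin{proof}
Let $\mu_j>0$ be the eigenvalues of $Z^{-1/2}(I+C)Z^{-1/2}$. Then
\[
\tr(CZ^{-1})+\psi(Z)-\log\det(I+C)=\sum_j(\mu_j-1-\log\mu_j)\ge0,
\]
with equality for $Z=I+C$.
\end{proof}

\subsection{Lattice reduction}

We use the basis reduction algorithm of Lenstra, Lenstra, and Lov\'asz in its Gram matrix form.

\begin{theorem}[{\cite[(1.8), (1.26), (1.38)]{LLL82}}]\label{thm:lll}
Let $G\in\Z^{d\times d}$ be symmetric and positive definite, with entries of absolute value at most $B\ge2$. A deterministic algorithm finds a basis $w_1,\dots,w_d$ of $\Z^d$ such that
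\[
\prod_{j=1}^d w_j^TGw_j\le2^{d(d-1)/2}\det G .
\]
It makes $O(d^4\log B)$ arithmetic operations on numbers of $\poly(d,\log B)$ bits.
\end{theorem}

\section{Algorithm and analysis}\label{sec:alg}

\subsection{Warm-up: Hall blockers}

This subsection is motivation only. Suppose the $A_i$ are the matrix units of the edges of a bipartite graph between rows and columns. Let $X=\diag(x)\succeq I$ and $t>1$, and set $Y=I+nt\,\Phi(X^{-1})$. Then $Y=\diag(y)$, and every edge between a row $a$ and a column $b$ satisfies $y_a\ge t/x_b$. Thus $(\log x,\log y)/\log t$ is a fractional vertex cover. If columns have weight $n$ and rows have weight $n+1$, the weight of this cover is
\[
\frac{n\log\det X+(n+1)\log\det Y}{\log t}.
\]

Choose $u\in[0,\log t]$ uniformly at random, and let $R$ be spanned by the coordinates $b$ with $\log x_b\le u$. Every neighbor $a$ of such a column has $\log y_a\ge\log t-u$. So the expected cost of $R$ is at most the weight of the fractional cover. If that weight is below $c^*+1$, some threshold gives $R=R^*$.

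The argument uses two properties of the standard basis: the product of the $x_b$ is $\det X$, and nonzero entries of the $A_i$ have absolute value at least one. For a general matrix space, an eigenbasis of $X$ has the first property but not the second, so it yields only approximate subspaces. A reduced lattice basis keeps the integrality and loses a factor of at most $2^{n^2}$ in the product. This loss does not depend on $t$, so a large $t$ absorbs it.

\subsection{High-level description of the algorithm}

For positive definite $X\in\C^{n\times n}$ and $Y\in\C^{m\times m}$ and for $t>0$, define the potential
\begin{equation}\label{eq:f}
f(X,Y,t):=n(n+1)\,t\tr\bigl(\Phi(X^{-1})Y^{-1}\bigr)+n\,\psi(X)+(n+1)\,\psi(Y).
\end{equation}
By Lemma~\ref{lem:psi}, it is minimized over $Y$ at $I+nt\,\Phi(X^{-1})$, and over $X$ at $I+(n+1)t\,\Phi^*(Y^{-1})$. The algorithm alternates these two updates and multiplies $t$ by $1+\eps$ between them. Its parameters are
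\[
\eps:=\frac1{4n^2},\qquad \eta:=\frac{\eps}{8n^3},\qquad T:=8n^4\bigl(5n+\lceil\log_2\sigma\rceil\bigr).
\]

To keep the numbers short, we round $X$ upward in each iteration. For a Hermitian $n\times n$ matrix $Z$, define $\up(Z)$ as follows. Round the real and imaginary parts of the entries to nearest multiples of $\eta$, keeping the matrix Hermitian, and then add $n\eta I$. The rounding changes each entry by at most $\eta$, so it changes $Z$ by at most $n\eta$ in operator norm. Therefore
\begin{equation}\label{eq:up}
Z\preceq\up(Z)\preceq Z+2n\eta I\preceq(1+2n\eta)Z\qquad\text{whenever }Z\succeq I.
\end{equation}

After the iteration we compute a basis of the following kind.

\begin{definition}[Short basis]
Let $X\succ0$. A \emph{short basis} for $X$ is a basis $v_1,\dots,v_n$ of $\C^n$, consisting of Gaussian integer vectors, such that the numbers $x_j:=v_j^\dagger Xv_j$ satisfy
\[
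x_1\le\dots\le x_n\qquad\text{and}\qquad x_1\cdots x_n\le2^{n^2}\det X .
\]
Its \emph{flag} consists of the subspaces $R_j:=\langle v_1,\dots,v_j\rangle$ for $0\le j\le n$, where $R_0=\{0\}$.
\end{definition}

\begin{Algorithm}[ht]
Algorithm \textsc{LatticeSinkhorn}$(A_1,\dots,A_p)$:
\begin{description}
\item[\hspace{.2cm}\textbf{Input:}] Matrices $A_1,\dots,A_p\in\Zi^{m\times n}$ spanning $\caA$.
\item[\hspace{.2cm}\textbf{Output:}] The dominant independent set of $\caA$.
\item[\hspace{.2cm}\textbf{Algorithm:}] Start from $X=\sigma I_n$, $Y=I_m$, $t=1$.
\end{description}
\begin{enumerate}
\item\label{st:iter} Repeat $T$ times:
\[
Y\gets I+nt\,\Phi(X^{-1}),\qquad t\gets(1+\eps)t,\qquad X\gets\up\bigl(I+(n+1)t\,\Phi^*(Y^{-1})\bigr).
\]
\item\label{st:lll} Compute a short basis for $X$ (Lemma~\ref{lem:short}).
\item\label{st:out} Let $R$ be a member of its flag of least cost. \textbf{Output} bases of $\caA(R)^\perp$ and $R$.
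\end{enumerate}
\caption{Algorithm for the smallest shrunk subspace.}\label{alg:main}
\end{Algorithm}

The analysis of Algorithm~\ref{alg:main} rests on two inequalities. The first, proved in Section~\ref{sec:sinkhorn}, limits the growth of the potential.

\begin{theorem}\label{thm:sinkhorn}
After every iteration of Step~\ref{st:iter} we have $I\preceq X\preceq6n\sigma t\,I$. After the last one,
\[
f(X,Y,t)\le2n^3+n^2\log\sigma+\eps T\bigl(c^*+\tfrac14\bigr).
\]
\end{theorem}

The second, proved in Section~\ref{sec:round}, says that a small potential forces a cheap subspace into the flag.

\begin{theorem}\label{thm:round}
Let $X\succeq I$, $Y\succ0$, and $t\ge1$. The flag $R_0,\dots,R_n$ of any short basis for $X$ satisfies
\[
\min_{0\le j\le n}c(R_j)\cdot\log t\le f(X,Y,t)+2n^3 .
\]
\end{theorem}

Comparing the two gives the main theorem.

\begin{theorem}\label{thm:main}
\textsc{LatticeSinkhorn} (Algorithm~\ref{alg:main}) outputs the dominant independent set $(\caA(R^*)^\perp,R^*)$, and in particular the smallest shrunk subspace. It makes
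\[
O\bigl(n^4(m+n)^2(m+pn)\,(n+\log(Mmp))\bigr)
\]
arithmetic operations, and all intermediate numbers have $\poly(m,n,p,\log M)$ bits.
\end{theorem}

This is within the bound \eqref{eq:fsg} for all values of the parameters, because $m+pn\le n(m+n+p)$ and $n+\log(Mmp)\le m+n+\log(Mnp)$.

\section{Analysis of the Sinkhorn iteration}\label{sec:sinkhorn}

Increasing $t$ raises the potential. The next lemma shows that the subsequent update of $X$ limits the net increase to $\eps$ times the cost of any subspace.

\begin{lemma}\label{lem:step}
Let $X\succ0$, $t>0$, and $Y=I+nt\,\Phi(X^{-1})$. For every subspace $R\subseteq\C^n$ there is a matrix $\hat X\succ0$ with
\[
f(\hat X,Y,(1+\eps)t)\le f(X,Y,t)+\eps\,c(R).
\]
\end{lemma}
\begin{proof}
Let $\pi$ be the orthogonal projection onto $X^{1/2}R$, and set
\[
\hat X:=X^{1/2}\bigl(\pi+(1+\eps)(I-\pi)\bigr)X^{1/2},\qquad Q:=X^{-1/2}\pi X^{-1/2}.
\]
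Then $\hat X\succeq X$ and $\det\hat X=(1+\eps)^{n-\dim R}\det X$. By \eqref{eq:mono}, $\psi(\hat X)-\psi(X)\le\eps(n-\dim R)$. We also have $(1+\eps)\hat X^{-1}=X^{-1}+\eps Q$. Substituting into \eqref{eq:f} gives
\[
f(\hat X,Y,(1+\eps)t)-f(X,Y,t)\le\eps\,n(n-\dim R)+\eps\,(n+1)\tr\bigl(nt\,\Phi(Q)Y^{-1}\bigr).
\]

It remains to bound the trace by $\dim\caA(R)$. The image of $Q$ is $R$, so the image of $\Phi(Q)$ lies in $\caA(R)$. Since $0\preceq Q\preceq X^{-1}$, we have $0\preceq nt\,\Phi(Q)\preceq Y$. Thus $nt\,Y^{-1/2}\Phi(Q)Y^{-1/2}$ has rank at most $\dim\caA(R)$ and eigenvalues in $[0,1]$. Its trace is therefore at most $\dim\caA(R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sinkhorn}]
Consider one iteration, and let $Z=I+(n+1)t\,\Phi^*(Y^{-1})$ be the matrix that is rounded at its end. Since $Y\succeq I$, we have $I\preceq Z\preceq(1+(n+1)t\sigma)I\preceq3n\sigma t\,I$. The bounds on $X=\up(Z)$ follow from \eqref{eq:up} and $2n\eta\le1$.

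We now follow the potential through the iteration. The update of $Y$ is an exact minimization, so it does not increase $f$. The matrix $Z$ minimizes $f$ over the first argument for the new $Y$ and $t$, so it is at least as good as the matrix $\hat X$ of Lemma~\ref{lem:step} for $R=R^*$. Hence raising $t$ and replacing $X$ by $Z$ together increase $f$ by at most $\eps c^*$. Finally, we replace $Z$ by $\up(Z)\succeq Z$. This does not increase the first term of \eqref{eq:f}. By \eqref{eq:mono} and \eqref{eq:up}, it increases the second by at most $n^2\log(1+2n\eta)\le2n^3\eta=\eps/4$.

So each iteration adds at most $\eps(c^*+\frac14)$ to the potential. As $\tr\Phi(I)\le\sigma$ and $\sigma\ge1$, the initial value is
\[
f(\sigma I,I,1)\le n(n+1)+n^2\log\sigma\le2n^3+n^2\log\sigma.\qedhere
\]
\end{proof}

\section{Rounding to an exact shrunk subspace}\label{sec:round}

\subsection{Computing a short basis}

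Theorem~\ref{thm:lll} is stated for real forms, so we pass to real and imaginary parts.

\begin{lemma}\label{lem:short}
Let $X\succ0$, and suppose that $X/\eta$ has Gaussian integer entries of absolute value at most $B\ge2$. A short basis for $X$ can be found in $O(n^4\log B)$ arithmetic operations on numbers of $\poly(n,\log B)$ bits.
\end{lemma}
\begin{proof}
Identify $\C^n$ with $\R^{2n}$ and $\Zi^n$ with $\Z^{2n}$. The real quadratic form $v\mapsto v^\dagger Xv$ has the Gram matrix
\[
G=\begin{bmatrix}\operatorname{Re}X&-\operatorname{Im}X\\ \operatorname{Im}X&\operatorname{Re}X\end{bmatrix},\qquad\det G=(\det X)^2 .
\]
Apply Theorem~\ref{thm:lll} to the integer matrix $G/\eta$ and sort the output. We obtain $\R$-linearly independent vectors $w_1,\dots,w_{2n}\in\Zi^n$ whose values $y_k:=w_k^\dagger Xw_k$ satisfy
\[
y_1\le\dots\le y_{2n},\qquad y_1\cdots y_{2n}\le2^{2n^2}(\det X)^2 .
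\]
For $j=1,\dots,n$, let $v_j$ be the first $w_k$ outside the complex span of $v_1,\dots,v_{j-1}$. One Gaussian elimination finds all of these vectors, and $x_1\le\dots\le x_n$ by construction. The span of $v_1,\dots,v_{j-1}$ has real dimension $2j-2$, so it misses one of $w_1,\dots,w_{2j-1}$. Hence $x_j^2\le y_{2j-1}y_{2j}$. Multiplying over $j$ gives $x_1\cdots x_n\le2^{n^2}\det X$.
\end{proof}

\subsection{Threshold rounding}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Let $v_1,\dots,v_n$ be the short basis. Minimizing \eqref{eq:f} over $Y$ with Lemma~\ref{lem:psi} gives
\begin{equation}\label{eq:minY}
f(X,Y,t)\ge n\,\psi(X)+(n+1)\log\det\bigl(I+nt\,\Phi(X^{-1})\bigr).
\end{equation}
For the first term, the definition of a short basis gives
\begin{equation}\label{eq:first}
n\,\psi(X)\ge n\log\det X-n^2\ge n\sum_{j=1}^n\log x_j-2n^3 .
\end{equation}

For the second term we use integrality. Let $h$ be the number of indices $j$ with $x_j\le t$, and let $d_j:=\dim\caA(R_j)$. For $j=1,\dots,h$, choose $d_j-d_{j-1}$ of the vectors $A_1v_j,\dots,A_pv_j$ that extend a basis of $\caA(R_{j-1})$ to a basis of $\caA(R_j)$. Let $W$ be the $m\times d_h$ matrix whose columns are all the chosen vectors. These are linearly independent Gaussian integer vectors, so $\det(W^\dagger W)$ is a positive integer. Let $D$ be the $d_h\times d_h$ diagonal matrix with entry $t/x_j$ for each column chosen at stage $j$. (If $d_h=0$, both determinants are read as $1$.)

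The vector $X^{1/2}v_j$ has squared norm $x_j$, so $v_jv_j^\dagger/x_j\preceq X^{-1}$. Summing over $j$ and applying $t\Phi$, we get
\[
nt\,\Phi(X^{-1})\succeq\sum_{j=1}^n\sum_{i=1}^p\frac t{x_j}(A_iv_j)(A_iv_j)^\dagger\succeq WDW^\dagger .
\]
Consequently,
\begin{equation}\label{eq:second}
\begin{aligned}
\det\bigl(I+nt\,\Phi(X^{-1})\bigr)&\ge\det(I+WDW^\dagger)=\det\bigl(I+D^{1/2}W^\dagger WD^{1/2}\bigr)\\
&\ge\det(W^\dagger W)\det D\ge\det D .
\end{aligned}
\end{equation}

Now we average over thresholds. For $0\le u\le\log t$, let $R(u)$ be the span of the $v_j$ with $\log x_j\le u$. It is one of $R_0,\dots,R_h$, and
\[
n-\dim R(u)=\#\{j:\log x_j>u\},\qquad \dim\caA(R(u))=\sum_{j:\,\log x_j\le u}(d_j-d_{j-1}).
\]
Each $x_j$ is at least $1$, because $X\succeq I$ and $v_j$ is a nonzero Gaussian integer vector. Integrating over $u$ therefore gives
\begin{align*}
\int_0^{\log t}c(R(u))\,du&\le n\sum_{j=1}^n\log x_j+(n+1)\sum_{j=1}^h(d_j-d_{j-1})\log\frac t{x_j}\\
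&=n\sum_{j=1}^n\log x_j+(n+1)\log\det D .
\end{align*}
The left side is at least $\min_jc(R_j)\cdot\log t$. By \eqref{eq:minY}, \eqref{eq:first}, and \eqref{eq:second}, the right side is at most $f(X,Y,t)+2n^3$.
\end{proof}

\subsection{Proof of correctness of \textsc{LatticeSinkhorn}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$, $Y$, and $t=(1+\eps)^T$ be the final values in Step~\ref{st:iter}, and let $R$ be the subspace chosen in Step~\ref{st:out}. The choice of $T$ gives $\eps T/2>4n^3+n^2\log\sigma$. By Theorems~\ref{thm:round} and~\ref{thm:sinkhorn},
\[
c(R)\log t\le4n^3+n^2\log\sigma+\eps T\bigl(c^*+\tfrac14\bigr)<\eps T\bigl(c^*+\tfrac34\bigr).
\]
On the other hand, $\log(1+\eps)\ge\eps(1-\eps/2)$, and $(c^*+1)\eps/2\le\frac14$ because $c^*\le n^2$. Thus
\[
(c^*+1)\log t\ge\eps T(c^*+1)(1-\eps/2)\ge\eps T\bigl(c^*+\tfrac34\bigr).
\]
Hence $c(R)<c^*+1$, and $R=R^*$ by Lemma~\ref{lem:cost}.

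We next count operations. Put $\Lambda:=n+\log(Mmp)$, so that $T=O(n^4\Lambda)$. An iteration inverts $X$ and $Y$, evaluates $\Phi$ and $\Phi^*$ once each, and rounds $n^2$ entries. This takes
\[
O\bigl(m^3+n^3+pmn(m+n)\bigr)=O\bigl((m+n)^2(m+pn)\bigr)
\]
operations, so Step~\ref{st:iter} meets the stated bound. Throughout the algorithm, $\log t\le\eps T=O(n^2\Lambda)$. By Theorem~\ref{thm:sinkhorn}, the entries of $X/\eta$ are therefore always Gaussian integers of $O(n^2\Lambda)$ bits. By Lemma~\ref{lem:short}, Step~\ref{st:lll} takes $O(n^6\Lambda)$ operations. In Step~\ref{st:out}, one Gaussian elimination on the vectors $A_iv_j$, ordered by $j$, gives all the dimensions $\dim\caA(R_j)$, and a second gives a basis of $\caA(R)^\perp$. This costs $O(m^3+pmn(m+n))$ operations. Both steps are within the bound.

Finally we bound the bit complexity. Only $X$ and $t$ are carried from one iteration to the next. We have just bounded the size of $X$, and the numerator and denominator of $t$ are at most $(4n^2+1)^T$. Within an iteration, every matrix is obtained from $X$, $t$, and the input by two inversions and a constant number of rounds of matrix products and sums. The entries that arise in Gaussian elimination are ratios of minors of the matrix being reduced. So all numbers in Step~\ref{st:iter} have $\poly(m,n,p,\log M)$ bits. The same holds in Step~\ref{st:lll} by Lemma~\ref{lem:short}, and in Step~\ref{st:out}, which applies Gaussian elimination to vectors of polynomial size.
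\end{proof}

\end{document}
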